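\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\kz}{K\!Z}
\newcommand{\der}{\partial}
\newcommand{\al}{\alpha}

\begin{document}

\title[KZ equations in characteristic $p$ by comparing coefficients]
{Solving the KZ equations in characteristic $p$\\ by comparing coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic $p$ the KZ equations at a rational level have polynomial
solutions, called $p$-hypergeometric. For the first nontrivial family of these
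equations, Varchenko and Vologodsky proved that the $p$-hypergeometric
solutions span a subbundle with a Lagrangian property, and that this subbundle,
if nonzero, contains every solution. Their two proofs use de Rham cohomology
and the Cartier isomorphism. We give a short self-contained proof, in which the
solutions are found by comparing coefficients of monomials. The description of
solutions remains valid when $p$ divides the number of points. As a supplement,
we find the kernels and images of the $p$-curvature operators and prove
irreducibility at irrational levels by direct calculations.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

The Knizhnik--Zamolodchikov (KZ) equations come from conformal field theory
\cite{KZ}. Over the complex numbers they are solved by hypergeometric
integrals. Schechtman and Varchenko \cite{SV} replaced integration by the
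extraction of a coefficient and obtained polynomial solutions modulo a prime
$p$. In \cite{VV} Varchenko and Vologodsky proved that, for the first
nontrivial family of KZ equations, this construction gives all solutions as soon
as it gives one. The purpose of this paper is to prove their theorem using only
elementary properties of polynomials.

\subsection{KZ equations}

Let $\K$ be a field of characteristic $p>0$ and let $n\ge2$. Put
$z=(z_1,\dots,z_n)$ and $\der_i=\der/\der z_i$. Let $e_1,\dots,e_n$ be the
standard unit vectors and $V\subset\K^n$ the hyperplane $v_1+\dots+v_n=0$. Let
$\Omega_{ij}$ be the transposition of the $i$-th and $j$-th coordinates minus
the identity. For $h\in\K$ set
\[
\nabla_i=\nabla^h_i=\der_i+h\sum_{j\ne i}\frac{\Omega_{ij}}{z_i-z_j},
\qquad i=1,\dots,n.
\]
These operators commute. They define the KZ connection on the trivial bundle
$\cV$ with fiber $V$ over $S=\{z_i\ne z_j\text{ for }i\ne j\}\subset\mathbb A^n_\K$.
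The equations $\kz(h)$ for a vector $I=(I_1,\dots,I_n)$ are
\begin{equation}\label{KZ}
\nabla^h_1I=\dots=\nabla^h_nI=0,\qquad I_1+\dots+I_n=0.
\end{equation}

\subsection{Duality}

The operators $\Omega_{ij}$ are symmetric for the Shapovalov form
$(v,w)=\sum_jv_jw_j$. Therefore
\begin{equation}\label{dual}
\der_i(v,w)=(\nabla^h_iv,w)+(v,\nabla_i^{-h}w).
\end{equation}
If $p\nmid n$, the form is nondegenerate on $V$, since $V^\perp$ is spanned by
$(1,\dots,1)\notin V$. It then identifies $(\cV,\nabla^{-h})$ with the dual of
$(\cV,\nabla^h)$.

\subsection{$p$-hypergeometric solutions}

For $h=0$ the connection is the trivial one. Let $h\in\F_p^\times$, and let
$\tilde h\in\{1,\dots,p-1\}$ represent $h$. Put
$P=P(x)=\prod_{s=1}^n(x-z_s)$ and
\begin{equation}\label{Q}
Q(x,z,h)=\Big(\frac{P^{\tilde h}}{x-z_1},\dots,\frac{P^{\tilde h}}{x-z_n}\Big)
=\sum_{s}Q^{(s)}(z,h)\,x^s .
\end{equation}
The $p$-hypergeometric solutions of $\kz(h)$ are the vectors
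\[
Q^{(\ell p-1)}(z,h),\qquad 1\le\ell\le d(h):=\Big[\frac{n\tilde h}p\Big].
\]
If $p\nmid n$, then $n\tilde h/p$ and $n(p-\tilde h)/p$ are non-integers with
sum $n$, so
\begin{equation}\label{count}
d(h)+d(-h)=n-1.
\end{equation}

\subsection{What is proved here?}

\subsubsection{Case $h\in\F_p$}

Our goal is the main theorem of \cite{VV}.

\begin{thm}[{\cite[Theorem 1.8]{VV}}]\label{main}
Let $p\nmid n$ and $h\in\F_p^\times$.
\begin{enumerate}
\item[(i)] The $p$-hypergeometric solutions of $\kz(h)$ are a flat basis of a
subbundle $\cU$ of $(\cV,\nabla^h)$ of rank $d(h)$.
\item[(ii)] The $p$-hypergeometric solutions of $\kz(-h)$ are orthogonal to
$\cU$ and give a flat basis of $(\cV/\cU)^*$. Thus $\cU$ and $\cV/\cU$ are both
trivial as bundles with connection.
\item[(iii)] If $\cU\ne0$, then $\cU$ contains all flat sections of $\cV$.
\end{enumerate}
\end{thm}

We obtain part (iii) in a more precise form. Let $R\supset C$ be one of the
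pairs of rings
\begin{equation}\label{rings}
\begin{gathered}
\K[z]\supset\K[z^p],\qquad
\cO(S)\supset\K[z_i^p,(z_i-z_j)^{-p}],\\
\K(z)\supset\K(z^p),\qquad
\K[[z-a]]\supset\K[[(z-a)^p]].
\end{gathered}
\end{equation}
Here $a\in\K^n$, and $p$-th powers of tuples are taken coordinatewise.

\begin{thm}\label{all}
Let $h\in\F_p^\times$ and $d(h)>0$. Then the solutions of $\kz(h)$ in $R^n$ form
a free $C$-module, with the $p$-hypergeometric solutions as a basis.
\end{thm}

In Theorem \ref{all} the prime $p$ may divide $n$. For $p\nmid n$, the
statements about global solutions and about formal solutions at points of $S$
are \cite[Corollaries 1.11 and 1.12]{VV}.

\subsubsection{$p$-curvature}

The next two theorems are supplements and play no part in the proof of
Theorem \ref{main}. The $p$-curvature operators $\Psi_k=(\nabla^h_k)^p$ are
$\K(z)$-linear operators on $V\otimes\K(z)$. For $h\in\F_p^\times$ put
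\[
A_k(h)=\sum_{\ell=1}^{d(h)}z_k^{p(\ell-1)}Q^{(\ell p-1)}(z,h).
\]

\begin{thm}[{cf.\ \cite[Theorem 1.13]{VV}}]\label{curv}
Let $p\nmid n$ and $h\in\F_p^\times$. Then $\Psi_j\Psi_k=0$ for all $j,k$.
If $d(h)$ is $0$ or $n-1$, then $\Psi_k=0$. Otherwise $\Psi_k$ has rank one over
$\K(z)$, its image is spanned by $A_k(h)$, and its kernel is the orthogonal
complement of $A_k(-h)$.
\end{thm}

\subsubsection{Case $h\in\K\setminus\F_p$}

\begin{thm}[{cf.\ \cite[Theorems 1.6 and 1.7]{VV}}]\label{irr}
Let $p\nmid n$ and $h\in\K\setminus\F_p$. Then $\kz(h)$ has no nonzero solution
in $R^n$, for any $R$ in \eqref{rings}. If $p$ is odd, then no proper nonzero
$\K(z)$-subspace of $V\otimes\K(z)$ is preserved by all $\nabla^h_i$.
\end{thm}

In \cite{VV} the irreducibility is proved for $p>n$.

\subsection{Coefficients of a solution}

The first proof of Theorem \ref{main} in \cite{VV} uses the logarithmic de Rham
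cohomology of $\mathbb P^1$ with twisted coefficients, Ogus's generalized Cartier
isomorphism, and Serre duality. The second uses the cohomology of the curves
$y^q=P(x)$ and Katz's formula relating the $p$-curvature to the Kodaira--Spencer
map. The analogous description of the solutions of the qKZ equations in
\cite{MV} is deduced from \cite{VV}.

We expand a solution in the monomials $z^\al$, $0\le\al_i<p$, with coefficients
in $C$. The KZ equations give the following rule: if $z^\al$ occurs,
$\al_i\ne\tilde h$, and $\al_j>0$, then $z^\al z_i/z_j$ occurs as well.
Theorem \ref{all} comes from repeating this move. The rest of
Theorem \ref{main} follows from Taylor's formula and one partial fraction
identity.

Recursions on coefficients have been used before to find solutions modulo $p$.
Beukers \cite[Section 4]{B} determined in this way the polynomial solutions of
$A$-hypergeometric systems; see also \cite{AS}. Our argument is of the same
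kind, but it applies directly to the system \eqref{KZ} and uses none of those
results. For the KZ equations the closest elementary work is \cite{V}. There
Varchenko computed the coefficients of the $p$-hypergeometric solutions, found
the possible leading terms of a polynomial solution, and proved that all
polynomial solutions are $p$-hypergeometric when $d(h)=n-1$. Linear independence
at the generic point is treated in \cite{SlV,V}; Theorem \ref{main} requires it
at every point of $S$. An elementary proof of the orthogonality, by counting
monomials, is given in \cite[Appendix A]{VV}.

\subsection{Organization of the paper}

Section \ref{sec 2} contains the complete proofs of Theorems \ref{main} and
\ref{all}. Theorems \ref{curv} and \ref{irr} are proved in Section \ref{sec 3}.
We do not reprove the steepest descent isomorphism of \cite{VV}, or compute the
scalar factor in the formula for $\Psi_k$ given there.

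\section{Solutions for $h\in\F_p$}\label{sec 2}

In this section $h\in\F_p^\times$, and we write $h$ also for the integer
$\tilde h$. We will use twice that the derivative of a polynomial in $x$
contains no term $x^{\ell p-1}$.

\subsection{Equations in coordinates}

For $j\ne i$, the $j$-th coordinate of the equation $\nabla_iI=0$ is
\begin{equation}\label{coord}
(z_i-z_j)\,\der_iI_j=h\,(I_j-I_i).
\end{equation}
If the coordinates of $I$ sum to zero, then so do those of $\nabla_iI$. Hence
$\kz(h)$ is equivalent to the equations \eqref{coord} for $i\neq j$ together with
$\sum_jI_j=0$.

\begin{lem}[cf.\ \cite{SV}]\label{hyp}
For $1\le\ell\le d(h)$, the vector $Q^{(\ell p-1)}(z,h)$ is a nonzero solution of
$\kz(h)$. It is homogeneous of degree $nh-\ell p$ and has degree less than $p$ in
each $z_i$.
\end{lem}

\begin{proof}
For $I=Q(x,z,h)$ both sides of \eqref{coord} equal
$h(z_j-z_i)P^h/\big((x-z_i)(x-z_j)\big)$. Also $h\sum_jQ_j=\der_x(P^h)$. Taking
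the coefficient of $x^{\ell p-1}$, we get a solution. The degrees are read off
from \eqref{Q}. Finally, $Q_1=(x-z_1)^{h-1}\prod_{i>1}(x-z_i)^h$, and the binomial
coefficients of these factors are nonzero because $h<p$. So $Q_1$ contains every
power $x^s$ with $0\le s<nh$.
\end{proof}

\subsection{Moving the exponents}

Let $R\supset C$ be a pair from \eqref{rings} and $I\in R^n$ a solution. Compare
\eqref{coord} with the same equation for the pair $(j,i)$. Since $R$ is a domain,
we get the first of the relations
\begin{equation}\label{sym}
\der_iI_j=\der_jI_i,\qquad (h-z_i\der_i)I_j=(h-z_j\der_j)I_i.
\end{equation}
The second is \eqref{coord} with $z_j\der_iI_j$ replaced by $z_j\der_jI_i$.

Let $B=\{0,\dots,p-1\}^n\subset\Z^n$. For $\al\in B$ put $|\al|=\sum_i\al_i$ and
$\al!=\prod_i\al_i!\in\F_p^\times$. The monomials $z^\al$, $\al\in B$, are a basis
of $R$ over $C$, and the operators $\der_i$ are $C$-linear. Write
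\[
I=\sum_{\al\in B}c(\al)\,\frac{z^\al}{\al!},\qquad
c(\al)=(c_1(\al),\dots,c_n(\al))\in C^n,
\]
and set $c(\al)=0$ for $\al\notin B$. The coefficients of $z^\al/\al!$ in
\eqref{sym} give, for $\al\in B$,
\begin{align}
c_j(\al+e_i)&=c_i(\al+e_j),\label{r1}\\
(h-\al_i)\,c_j(\al)&=(h-\al_j)\,c_i(\al).\label{r2}
\end{align}
Let $\Sigma=\{\al\mid c(\al)\ne0\}\subset B$ be the support of $I$.

\begin{lem}\label{move}
Let $\al\in\Sigma$.
\begin{enumerate}
\item[(i)] If $\al_i\ne h$, then $c_i(\al)\ne0$ and $|\al|\equiv nh\pmod p$.
\item[(ii)] If $c_i(\al)\ne0$ and $\al_j>0$, then $\al+e_i-e_j\in\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The number $h-\al_i$ is invertible modulo $p$, so \eqref{r2} gives
\[
c(\al)=\frac{c_i(\al)}{h-\al_i}\,(h-\al_1,\dots,h-\al_n).
\]
This vector is nonzero and its coordinates sum to zero. Both claims follow.

(ii) Relation \eqref{r1} at $\al-e_j\in B$ reads $c_j(\al+e_i-e_j)=c_i(\al)$.
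\end{proof}

\subsection{Proof of Theorem \ref{all}}

The assumption $d(h)>0$ means that $nh\ge p$. Let $I$ be a nonzero solution and
let $\al\in\Sigma$.

First we show that $|\al|<nh$. Suppose that $|\al|\ge nh$. Then there is an index
$i$ with $\al_i\ge h$ and $c_i(\al)\ne0$. Indeed, either some $\al_i>h$ and
Lemma \ref{move}(i) applies, or $\al=(h,\dots,h)$ and any nonzero coordinate of
$c(\al)$ will do. Move the units of all the other coordinates of $\al$ to the
$i$-th coordinate, one at a time. The first move is allowed by
Lemma \ref{move}(ii). From then on the $i$-th coordinate exceeds $h$, so
Lemma \ref{move} allows all the later moves. We arrive at $|\al|e_i\in\Sigma$.
This point is not in $B$, since $|\al|\ge nh\ge p$, a contradiction.

For every integer $N$ with $0\le N<nh$ fix, independently of $I$, a point
\[
\beta^N\in\{0,\dots,h\}^n\qquad\text{with}\qquad |\beta^N|=N,\quad \beta^N_1<h.
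\]
Take $N=|\al|$. If $\al\ne\beta^N$, there are indices $i,j$ with
$\al_i<\beta^N_i\le h$ and $\al_j>\beta^N_j\ge0$. By Lemma \ref{move} the point
$\al+e_i-e_j$ lies in $\Sigma$, and it is closer to $\beta^N$ than $\al$ is.
Repeating this, we get $\beta^N\in\Sigma$. Now Lemma \ref{move}(i) shows that
$c_1(\beta^N)\ne0$ and that $N=nh-\ell p$ for some $\ell$ with $1\le\ell\le d(h)$.

We have proved that the $C$-linear map
\[
\{\text{solutions in }R^n\}\to C^{d(h)},\qquad
I\mapsto\big(c_1(\beta^{nh-\ell p})\big)_{\ell=1}^{d(h)},
\]
is injective. By Lemma \ref{hyp} it sends $Q^{(\ell p-1)}(z,h)$ to the $\ell$-th
unit vector times an element of $\F_p$, and this element is nonzero by
injectivity. So the map is bijective, and the $p$-hypergeometric solutions are a
basis. \qed

\begin{rem}
The inequality $nh\ge p$ was used once, and it cannot be dropped. For $n=2$ the
vector $(z_1-z_2)^{2h}(1,-1)$ is a solution even when $2h<p$.
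\end{rem}

\subsection{Linear independence}

\begin{lem}\label{ind}
For every $a\in S(\overline\K)$, the vectors $Q^{(\ell p-1)}(a,h)$,
$1\le\ell\le d(h)$, are linearly independent over $\overline\K$.
\end{lem}

\begin{proof}
Suppose that $I=\sum_\ell\lambda_\ell\,Q^{(\ell p-1)}(z,h)$, with
$\lambda_\ell\in\overline\K$, vanishes at $a$. Differentiating \eqref{KZ}
repeatedly gives $\der^\al I=M_\al I$, where the matrices $M_\al$ are regular on
$S$. So all derivatives of $I$ vanish at $a$. As $I$ has degree less than $p$ in
each variable, Taylor's formula holds:
\[
I=\sum_{\al\in B}(\der^\al I)(a)\,\frac{(z-a)^\al}{\al!}=0.
\]
The vectors $Q^{(\ell p-1)}(z,h)$ are nonzero and homogeneous of distinct degrees.
Hence all $\lambda_\ell$ are zero.
\end{proof}

\subsection{Orthogonality}

\begin{lem}\label{ort}
We have $\big(Q^{(\ell p-1)}(z,h),\,Q^{(mp-1)}(z,-h)\big)=0$ for all $\ell,m\ge1$.
\end{lem}

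\begin{proof}
Consider the polynomial
\[
G=\frac{P(x)^hP(y)^{p-h}-P(y)^p}{y-x}\in\F_p[x,y,z].
\]
The derivation $\der_x+\der_y$ kills $y-x$ and $P(y)^p$. Therefore
\begin{align*}
\der_xG+\der_yG
&=h\,\frac{P(x)^hP(y)^{p-h}}{y-x}\sum_j\Big(\frac1{x-z_j}-\frac1{y-z_j}\Big)\\
&=h\sum_j\frac{P(x)^h}{x-z_j}\,\frac{P(y)^{p-h}}{y-z_j}
\ =\ h\,\big(Q(x,z,h),Q(y,z,-h)\big).
\end{align*}
The coefficient of $x^{\ell p-1}y^{mp-1}$ on the left is zero.
\end{proof}

This identity is analogous to the one used in Weierstrass's classical proof of
the bilinear relations between hyperelliptic periods.

\subsection{Proof of Theorem \ref{main}}

By Lemmas \ref{hyp} and \ref{ind}, the $p$-hypergeometric solutions of $\kz(h)$
are flat sections of $\cV$ that are linearly independent in every fiber. This is
part (i).

By \eqref{dual} and the same two lemmas for $-h$, the $p$-hypergeometric
solutions of $\kz(-h)$ are flat sections of $\cV^*$ that are linearly independent
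in every fiber. By Lemma \ref{ort} they are sections of $(\cV/\cU)^*$. By
\eqref{count} their number is the rank of this bundle. This is part (ii).

Let $\cU\ne0$. A flat section of $\cV$ over a nonempty open subset of $S$ is a
solution in $\K(z)^n$. By Theorem \ref{all}, its image in the vector bundle
$\cV/\cU$ vanishes at the generic point, and hence is zero. This is part (iii).
\qed

\section{$p$-curvature operators}\label{sec 3}

In this section $p\nmid n$. Put $w_j=e_j-\frac1n(1,\dots,1)\in V$. Every
$v\in V\otimes\K(z)$ equals $\sum_jv_jw_j$, and
\begin{equation}\label{w}
\sum_jw_j=0,\qquad (z_i-z_j)\nabla_iw_j=h\,(w_i-w_j)\quad\text{for }i\ne j.
\end{equation}

\subsection{Proof of Theorem \ref{curv}}

We again write $h$ for $\tilde h$. Fix $k$ and put
\[
g=p-h,\qquad D=\prod_{j\ne k}(z_k-z_j),\qquad u=D^{-g}\,\nabla_k^{\,g}w_k,
\]
where $\nabla_k^{\,s}$ now denotes the $s$-th power of the operator $\nabla_k$ of
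$\kz(h)$. Apply $\nabla_k^{\,g}$ to the second relation in \eqref{w} with $i=k$.
The terms with $\nabla_k^{\,g}w_j$ cancel because $g+h=p$, and we get
\begin{equation}\label{g+1}
\nabla_k^{\,g+1}w_j=\frac{h\,D^g}{z_k-z_j}\,u,\qquad j\ne k.
\end{equation}
Summing over $j\ne k$ gives $\nabla_k(D^gu)=\der_k(D^g)\,u$, so $\nabla_ku=0$.
Applying $\nabla_k^{\,h-1}$ to \eqref{g+1}, we obtain
\[
\Psi_kw_j=h\,\der_k^{h-1}\Big(\frac{D^g}{z_k-z_j}\Big)u=h!\,b_j\,u,\qquad j\ne k,
\]
where $b=(b_1,\dots,b_n)$ is the coefficient of $(x-z_k)^{p-1}$ in the expansion of
$Q(x,z,-h)$ at $x=z_k$. Modulo $p$, the number $\binom s{p-1}$ is $1$ if
$p\mid s+1$ and $0$ otherwise. Hence $b=A_k(-h)$. Since $\sum_jw_j=0$ and
$\sum_jb_j=0$, the equality $\Psi_kw_j=h!\,b_j\,u$ holds for $j=k$ too. Thus
\begin{equation}\label{rank1}
\Psi_kv=h!\,\big(A_k(-h),v\big)\,u.
\end{equation}

Iterating \eqref{dual} $p$ times shows that $-\Psi_k$ is adjoint to the $k$-th
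$p$-curvature operator of $\kz(-h)$. By \eqref{rank1} for $-h$, the image of
$\Psi_k$ therefore lies in the span of $A_k(h)$. Now Lemma \ref{ort} gives
$\Psi_j\Psi_k=0$. If $d(h)$ is $0$ or $n-1$, then $A_k(h)$ or $A_k(-h)$ is an empty
sum, and $\Psi_k=0$.

It remains to show that $\Psi_k\ne0$ when $0<d(h)<n-1$. If one $\Psi_k$ vanishes,
then all of them do, by the symmetry of the equations. Cartier's theorem
\cite[Theorem 5.1]{K} says that a flat bundle with zero $p$-curvature on a smooth
variety is spanned by its flat sections. But by Theorem \ref{all} the flat
sections span a space of dimension $d(h)<n-1$. \qed

\subsection{Proof of Theorem \ref{irr}}

Put $\kappa=h^p-h\ne0$ and $\theta_i=z_i\nabla_i$. The operators $\theta_i$
commute, and
\[
\nabla_i\theta_i=(\theta_i+1)\nabla_i,\qquad
\theta_i^p-\theta_i=\theta_i(\theta_i-1)\cdots(\theta_i-p+1)=z_i^p\Psi_i.
\]
We have $\sum_i\nabla_i=\sum_i\der_i$. Since $\sum_{i<j}\Omega_{ij}=-n$ on $V$, we
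also have $\sum_i\theta_i=\sum_iz_i\der_i-nh$. Apply $t\mapsto t^p$ to the first
identity and $t\mapsto t^p-t$ to the second. This gives
\begin{equation}\label{lin}
\sum_i\Psi_i=0,\qquad\sum_iz_i^p\Psi_i=-n\kappa.
\end{equation}
A solution is killed by every $\Psi_i$, hence by $n\kappa$, and so it is zero.

For the irreducibility we need one more relation. Let
$F=\sum_jz_jw_j=\sum_{j\ne i}(z_j-z_i)w_j$. By \eqref{w} we have
$\nabla_iF=(1-nh)w_i$, and $1-nh\ne0$. So \eqref{w} becomes the classical
Euler--Poisson--Darboux equation
\begin{equation}\label{EPD}
(\theta_i+h)\nabla_jF=(\theta_j+h)\nabla_iF,\qquad i\ne j.
\end{equation}
Write $[t]_r=t(t+1)\cdots(t+r-1)$. We claim that
\[
[\theta_i+h]_r\,(\nabla_j)^rF=[\theta_j+h]_r\,(\nabla_i)^rF,\qquad r\ge1.
\]
To pass from $r$ to $r+1$, apply $(\theta_i+h+r)\nabla_j$ to both sides. The left
side takes the required form. The right side becomes
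$[\theta_j+h+1]_r\,(\nabla_i)^r(\theta_i+h)\nabla_jF$, and \eqref{EPD} completes
the step. Since $[t]_p=t^p-t$, the case $r=p$ says that the identity
\begin{equation}\label{quad}
(z_i^p\Psi_i+\kappa)\Psi_j=(z_j^p\Psi_j+\kappa)\Psi_i
\end{equation}
holds on $F$. Both sides are $\K(z)$-linear and commute with every $\nabla_k$.
So \eqref{quad} holds on every $w_k$, and hence on $V\otimes\K(z)$.

Let $p$ be odd and let $W\ne0$ be a $\K(z)$-subspace preserved by all $\nabla_i$.
Over $\overline{\K(z)}$ the commuting operators $\Psi_i|_W$ have a common
eigenvector, with eigenvalues $\psi_i$. By \eqref{lin} some $\psi_i$ is nonzero.
By \eqref{quad} all of them are then nonzero, and $z_i^p+\kappa/\psi_i$ does not
depend on $i$. Write this element as $\xi^p$. Then $\psi_i=\kappa/(\xi-z_i)^p$, and
the first relation in \eqref{lin} says that $\xi$ is a root of $P'(x)$.

As in \cite{VV}, we finish by showing that $P'$ is irreducible. Let $\sigma_r$
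denote the $r$-th elementary symmetric polynomial and put $y_i=x-z_i$. Then
\[
P'=y_n\,\sigma_{n-2}(y_1,\dots,y_{n-1})+y_1\cdots y_{n-1}
\]
is linear in $y_n$ with coprime coefficients. So it is irreducible in
$\K[x,y]=\K[x,z]$ and, by Gauss's lemma, in $\K(z)[x]$. It has degree $n-1$ in
$x$, and it is separable because $P''=2\sigma_{n-2}(y_1,\dots,y_n)\ne0$. Therefore
the field $\K(z)(\psi_1)=\K(z)(\xi^p)=\K(z)(\xi)$ has degree $n-1$ over $\K(z)$.
As $\psi_1$ is a root of the characteristic polynomial of $\Psi_1|_W$, we get
$\dim W=n-1$. \qed

\begin{rem}
For the eigenvalues of the $p$-curvature operators of more general connections of
KZ type, see \cite{EV,TV}.
\end{rem}

\begin{thebibliography}{SlV}

\bibitem[AS]{AS} A.~Adolphson and S.~Sperber,
\emph{Hasse invariants and mod $p$ solutions of $A$-hypergeometric systems},
J. Number Theory \textbf{142} (2014), 183--210.

\bibitem[B]{B} F.~Beukers,
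\emph{Algebraic $A$-hypergeometric functions},
Invent. Math. \textbf{180} (2010), 589--610; arXiv:0812.1134.

\bibitem[EV]{EV} P.~Etingof and A.~Varchenko,
\emph{$p$-curvature of periodic pencils of flat connections},
arXiv:2401.05652.

\bibitem[K]{K} N.~Katz,
\emph{Nilpotent connections and the monodromy theorem: applications of a result
of Turrittin}, Publ. Math. IHES \textbf{39} (1970), 175--232.

\bibitem[KZ]{KZ} V.~Knizhnik and A.~Zamolodchikov,
\emph{Current algebra and Wess--Zumino model in two dimensions},
Nucl. Phys. B \textbf{247} (1984), 83--103.

\bibitem[MV]{MV} E.~Mukhin and A.~Varchenko,
\emph{Finding all solutions of qKZ equations in characteristic $p$},
SIGMA \textbf{22} (2026), 001, 19 pages.

\bibitem[SV]{SV} V.~Schechtman and A.~Varchenko,
\emph{Solutions of KZ differential equations modulo $p$},
Ramanujan J. \textbf{48} (2019), 655--683; arXiv:1707.02615.

\bibitem[SlV]{SlV} A.~Slinkin and A.~Varchenko,
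\emph{Hypergeometric integrals modulo $p$ and Hasse--Witt matrices},
arXiv:2001.06869.

\bibitem[TV]{TV} V.~Tarasov and A.~Varchenko,
\emph{Eigenvectors and eigenvalues of $p$-curvature operators for KZ-type
differential connections}, arXiv:2609.25269.

\bibitem[V]{V} A.~Varchenko,
\emph{Determinant of $\F_p$-hypergeometric solutions under ample reduction},
arXiv:2010.11275.

\bibitem[VV]{VV} A.~Varchenko and V.~Vologodsky,
\emph{Finding all solutions to the KZ equations in characteristic $p$},
arXiv:2405.05159.

\end{thebibliography}

\end{document}
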